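\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title{Optimal regularity of projections of the natural measure for percolation fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the optimal H\"older exponent for the projected densities of the natural measure on a planar percolation fractal of dimension $s>1$ is $(s-1)/2$, almost surely in all non-axial directions at once. We also find the exact modulus of continuity, constant included. It follows a law of L\'evy type in almost every direction but not in all, and we compute the dimension of the exceptional directions. The results extend to projections from $\R^d$ to $\R^m$, where we determine the H\"older exponent of every projection.
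\end{abstract}

\section{Introduction}

Percolation fractals go back to Mandelbrot \cite{M}, and their natural measure to Mauldin and Williams \cite{MW}. This paper asks how smooth the linear projections of that measure are.

Consider a planar percolation fractal of dimension $s>1$. Rams and Simon \cite{RS} showed that almost surely all its projections contain intervals; see \cite{SV} for higher dimensions. Peres and Rams \cite{PR} proved that all projections of the natural measure are absolutely continuous, with H\"older densities except in the two axial directions. Following the constants in their proof gives the exponent $(s-1)/(17-5s)$. Shmerkin and Suomala \cite{SS1} obtained H\"older continuity, jointly in the point and the projection, for a wide class of random measures in any dimension. They also proved that the planar natural measure is a Salem measure. This gives the projections $L^2$-Sobolev regularity of every order below $(s-1)/2$, which is too little to imply continuity. For the related problem of self-convolutions, optimal H\"older exponents were found in \cite{K} and \cite{SS2}. To our knowledge, the optimal exponent for the projections had not been determined.

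We show that this exponent is $(s-1)/2$, and that the modulus of continuity has exact order $h^{(s-1)/2}\sqrt{\log(1/h)}$ in every non-axial direction. One might then expect an asymptotic formula, like L\'evy's for Brownian motion, to hold in all these directions simultaneously. This is false. The lower limit has the expected value in every direction, but the upper limit can be larger by a factor of up to $\sqrt2$. The exceptional directions resemble the fast times of Orey and Taylor \cite{OT}. In higher dimensions the densities can be several times differentiable, and their smoothness is the smaller of two numbers, one given by the dimension of the fractal and the other by the position of the projection relative to the grid.

\section{Notation and results}

Fix integers $k,d\ge2$ and $p\in(0,1)$. A cube of level $n$ is a set $Q=k^{-n}(z_Q+[0,1)^d)$ with $z_Q\in\{0,\dots,k^n-1\}^d$. Give the cubes of positive level independent labels $\xi_Q$, equal to $1$ with probability $p$ and to $0$ otherwise. Let $\cF_n$ be generated by the labels up to level $n$. Let $\cE_0=\{[0,1)^d\}$, let $\cC_n$ be the set of children of the cubes in $\cE_{n-1}$, and let $\cE_n=\{Q\in\cC_n:\xi_Q=1\}$. With $E_n$ the union of the cubes in $\cE_n$, the percolation fractal is $E=\bigcap_n\overline{E_n}$.

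The measures $\mu_n=p^{-n}\Leb|_{E_n}$ almost surely converge weakly to a measure $\mu$, whose mass we call $Z$. Almost surely on $\{E\ne\emptyset\}$ we have $Z>0$ and
\[
\dim_H E=s:=d+\log_kp,
\]
see \cite{AN,MW}. The natural measure is $\mu/Z$; we work with $\mu$. Throughout, $1\le m<s$ is an integer and
\[
\beta=\frac{s-m}2,\qquad \lambda=pk^{d-m}=k^{2\beta},\qquad q=\lfloor\beta\rfloor+1,\qquad D=m(d-m).
\]
The symbol $|\cdot|$ denotes the largest absolute value of an entry of a vector or matrix.

Let $A$ be an $m\times d$ matrix of rank $m$. We write $f_A$ for the density of the image measure $A_*\mu$ and $B_A$ for the density of $A_*\mu_0$. Let $r(A)$ be the least number of nonzero coordinates of a nonzero vector in the row space of $A$. The function $B_A$ is a box spline, and $r(A)$ is the number that governs its smoothness \cite{BHR}. When all $m\times m$ minors of $A$ are nonzero, $r(A)=d-m+1>\beta+1$.

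Let $\Lambda_A$ be the closure of the group $A\Z^d$ in $\R^m$. For $\phi$ continuous with compact support, put $\langle\phi\rangle_A(x)=\int_{\Lambda_A}\phi(x-y)\,dy$. Here Haar measure is normalized so that the mean of $\langle\phi\rangle_A$ over $\R^m/\Lambda_A$ is $\int\phi$. Write $\Delta_hf(x)=f(x+h)-f(x)$, and $\Delta_h^q$ for the $q$-th iterate. For $r(A)>\beta+1$ define the deterministic quantities
\begin{equation}\label{eq:sigma}
\sigma_A(x,h)^2=(1-p)\sum_{j\in\Z}\lambda^{-j}\big\langle(\Delta^q_{k^jh}B_A)^2\big\rangle_A(k^jx),
\qquad \sigma_A(h)=\sup_x\sigma_A(x,h).
\end{equation}
We will see that $\sigma_A(h)$ is comparable to $|h|^\beta$. The normalized modulus of continuity is
\[
R_A(h)=\frac{\|\Delta_h^qf_A\|_\infty}{\sigma_A(h)\sqrt{2m\,\|f_A\|_\infty\log(1/|h|)}}.
\]
If $G$ is invertible, a change of variables gives $R_{GA}(Gh)/R_A(h)\to1$ as $h\to0$. So the upper and lower limits of $R_A$ depend only on the row space of $A$.

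In the plane we have $m=q=1$ and $\lambda=kp$. For $A=(\cos\theta,\sin\theta)$, $\theta\in[0,\pi)$, we use the subscript $\theta$. Then $B_\theta$ is the chord length function of the unit square, and if $\tan\theta$ is irrational,
\[
\sigma_\theta(h)^2=(1-p)\sum_{j\in\Z}(kp)^{-j}\|\Delta_{k^jh}B_\theta\|_2^2 .
\]
For distinct $x,x'\in[0,1)$ let $\rho(x,x')=k^{-n}$, where $n$ is the first level at which they lie in different half-open $k$-adic intervals. Finally, the pointwise exponent of $f$ at $x$ is the supremum of the $\gamma$ for which $f(x')$ differs from some polynomial by $O(|x'-x|^\gamma)$.

\begin{thm}\label{thm:plane}
Let $d=2$ and $kp>1$, so that $\beta=\frac12\log_k(kp)$. Almost surely on $\{E\neq\emptyset\}$, all projections of $\mu$ have bounded densities and the following hold.
\begin{itemize}
\item[i)] For every $\theta\ne0,\pi/2$, the density $f_\theta$ is $\gamma$-H\"older if and only if $\gamma<\beta$. Its pointwise exponent is $\beta$ at every point where it is positive. For $0<\gamma<\beta$, its $\gamma$-H\"older constant is comparable to $|\sin2\theta|^{-\gamma}$, uniformly in $\theta$.
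\item[ii)] For every $\theta\ne0,\pi/2$,
\[
\liminf_{h\to0}R_\theta(h)=1,\qquad\limsup_{h\to0}R_\theta(h)\le\sqrt2.
\]
For every $c\in[1,\sqrt2]$, the set of $\theta$ with $\limsup R_\theta\ge c$ is residual and has Hausdorff dimension $2-c^2$. In particular, $R_\theta(h)\to1$ for almost every $\theta$, but not for all.
\item[iii)] For $\theta=0,\pi/2$, as $h\to0$ along the powers of $1/k$,
\[
\frac{\sup_{\rho(x,x')=h}|f_\theta(x)-f_\theta(x')|}{h^\beta\sqrt{\|f_\theta\|_\infty\log(1/h)}}\longrightarrow 2\sqrt{\frac{kp(1-p)}{kp-1}}.
\]
\end{itemize}
\end{thm}

Apart from the H\"older constant and part iii), this is a special case of the next two theorems. The first says that the H\"older exponent of $f_A$ is $\min\{\beta,r(A)-1\}$ for every $A$.

\begin{thm}\label{thm:exp}
Almost surely on $\{E\ne\emptyset\}$, for every $m\times d$ matrix $A$ of rank $m$ the measure $A_*\mu$ has a bounded density, and with $r=r(A)$:
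\begin{itemize}
\item[i)] If $r-1\ge\beta$, then $f_A\in C^\gamma$ for all $\gamma<\beta$, and the pointwise exponent of $f_A$ is $\beta$ wherever $f_A>0$.
\item[ii)] If $r-1<\beta$, then the distributional derivatives of $f_A$ of order $r-1$ are bounded, but no version of $f_A$ is of class $C^{r-1}$.
\end{itemize}
\end{thm}

Let $\mathcal G$ be the open dense subset of the Grassmannian formed by the row spaces with $r(A)>\beta+1$.

\begin{thm}\label{thm:levy}
Almost surely on $\{E\ne\emptyset\}$, everywhere on $\mathcal G$,
\[
\liminf_{h\to0}R_A(h)=1,\qquad\limsup_{h\to0}R_A(h)\le\sqrt{d-m+1},
\]
and for every $c\in[1,\sqrt{d-m+1}]$ the set $\{\limsup R_A\ge c\}\subset\mathcal G$ is residual and has Hausdorff dimension $m(d-m+1-c^2)$. For each fixed $A$ with $r(A)>\beta+1$, we have $R_A(h)\to1$ almost surely on $\{E\ne\emptyset\}$.
\end{thm}

\begin{rem}
In the borderline case $r(A)-1=\beta$, which cannot occur in the plane, we find the exponent but not the logarithmic factor in the modulus of continuity.
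\end{rem}

Section \ref{sec:disc} contains the basic estimate. As in \cite{FG,PR,SS1}, we apply a large deviation inequality to martingale increments. We apply it to counts of cubes in polytopes, which controls the derivatives of the increments as well. Section \ref{sec:axes} treats the axial directions, and Sections \ref{sec:exp} and \ref{sec:levy} prove Theorems \ref{thm:exp} and \ref{thm:levy}.

Below, $C$ and $\kappa$ are positive deterministic constants and $\Gamma$ is an almost surely finite random constant. They may change from line to line. They do not depend on the level, on the point, or on the matrix within the set of matrices being considered.

\section{Discrepancy estimates for the projected measure}\label{sec:disc}

Permuting the coordinates does not change the law of $\mu$. After a permutation and a left multiplication, any $A$ takes the form $(\mathrm{Id}\mid M)$ with $|M|\le1$: divide by an $m\times m$ submatrix whose determinant is largest in absolute value. It is thus enough to consider the set $\cA$ of matrices $(\mathrm{Id}\mid M)$ with $|M|\le2$, which we view as a cube in $\R^D$. We write $y=(v,w)\in\R^m\times\R^{d-m}$ and identify absolutely continuous measures with their densities. For $A\in\cA$,
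\[
B_A(x)=\Leb\{w\in[0,1)^{d-m}:x-Mw\in[0,1)^m\},
\]
so $0\le B_A\le1$ and $B_A$ is supported in $\{|x|\le2d\}$. The density of $A_*\mu_n$ is
\begin{equation}\label{eq:fn}
f_{A,n}(x)=\int\mu_n(x-Mw,w)\,dw=\lambda^{-n}\sum_{Q\in\cE_n}B_A(k^nx-Az_Q).
\end{equation}
If $r(A)\ge2$, no row of $M$ vanishes, and so $B_A$ and $f_{A,n}$ are continuous. Put
\[
\nu_n=\mu_n-\mu_{n-1}=p^{-n}\sum_{Q\in\cC_n}(\xi_Q-p)1_Q,\qquad \nu_0=\mu_0,
\]
and let $g_{A,n}=f_{A,n}-f_{A,n-1}$, $g_{A,0}=B_A$, be the densities of $A_*\nu_n$. Set
\[
\epsilon_n=\sqrt{n+1}\,k^{-\beta n},\qquad \cE_n(A,x)=\{Q\in\cE_n:|k^nx-Az_Q|\le4d\}.
\]
Each cube of $\cE_n(A,x)$ has $\mu_n$-mass $\lambda^{-n}k^{-nm}$ and is mapped by $A$ to within $6dk^{-n}$ of $x$. Hence, for any Borel set $S$,
\begin{equation}\label{eq:count}
\#\{Q\in\cE_n(A,x):Q\subset S\}\le C\lambda^n\|A_*(1_S\mu_n)\|_\infty.
\end{equation}

\begin{lem}\label{lem:disc}
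Almost surely, for all $n\ge1$ and every intersection $P\subset\R^d$ of at most $2m+2$ open or closed half-spaces,
\[
\Big|\sum_{Q\in\cC_n,\,z_Q\in P}(\xi_Q-p)\Big|\le\Gamma\sqrt{n\cdot\#\{Q\in\cC_n:z_Q\in P\}}.
\]
\end{lem}

\begin{proof}
Half-spaces cut at most $(T+1)^{d+1}$ different subsets out of a set of $T$ points in $\R^d$, by the Vapnik--Chervonenkis bound \cite[Chapter 10]{Ma}. So the sets $P$ have at most $e^{Cn}$ different traces on $\{0,\dots,k^n-1\}^d$. Given $\cF_{n-1}$, Hoeffding's inequality \cite{H} shows that for a fixed trace the inequality with constant $t$ fails with probability at most $2e^{-2t^2n}$. Take $t$ large, apply the Borel--Cantelli lemma, and enlarge the constant to cover the finitely many remaining levels.
\end{proof}

By a slab we mean an intersection of at most two half-spaces, $\R^d$ included. For $I\subset\{1,\dots,d\}$ let $A_I$ be the matrix of the columns $a_i$, $i\in I$, and let $\partial_I=\prod_{i\in I}\partial/\partial y_i$. The distribution $\partial_I\nu_n$ is a signed measure.

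\begin{lem}\label{lem:key}
Almost surely, $\sup_{n,A,x}f_{A,n}(x)<\infty$, and
\[
\|A_*(1_S\,\partial_I\nu_n)\|_\infty\le\Gamma\,|\det A_J|^{-1}k^{n\#I}\epsilon_n
\]
for all $n\ge0$, all $A\in\cA$, all slabs $S$, and all disjoint index sets $I,J$ with $\#J=m$ and $\det A_J\ne0$. For $n=0$ the constant is deterministic.
\end{lem}

\begin{proof}
We have $\partial_I1_{[0,1)^d}=\Leb|_{[0,1)^J}\otimes\chi$. Here $\chi$ is the signed measure on $[0,1]^{J^c}$ with factors $\delta_0-\delta_1$ in the coordinates from $I$ and Lebesgue measure in the others. Its total variation is $2^{\#I}$, which settles the case $n=0$.

Let $n\ge1$. For $x\in\R^m$ and $u\in[0,1]^{J^c}$ put $t(z)=A_J^{-1}(k^nx-Az-A_{J^c}u)$ and
\[
P(x,u)=\{z\in\R^d:\ t(z)\in[0,1)^J,\ \ k^{-n}(z+(t(z),u))\in S\}.
\]
Since $t$ is affine, $P(x,u)$ is an intersection of at most $2m+2$ half-spaces. Changing variables in the coordinates from $J$, we find that the density in question is
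\begin{equation}\label{eq:rep}
\frac{k^{n\#I}\lambda^{-n}}{|\det A_J|}\int\sum_{Q\in\cC_n,\,z_Q\in P(x,u)}(\xi_Q-p)\,d\chi(u).
\end{equation}
Let $F_n=\sup_{A,x}f_{A,n}(x)$. Every cube in the sum has its parent in $\cE_{n-1}(A,x)$, so by \eqref{eq:count} there are at most $C\lambda^nF_{n-1}$ terms. By Lemma \ref{lem:disc}, the absolute value of \eqref{eq:rep} is at most $\Gamma|\det A_J|^{-1}k^{n\#I}\epsilon_n\sqrt{F_{n-1}}$.

For $I=\emptyset$, $J=\{1,\dots,m\}$ and $S=\R^d$, the expression \eqref{eq:rep} equals $g_{A,n}(x)$ at every $x$. Therefore $1+F_n\le(1+F_{n-1})(1+\Gamma\epsilon_n)$. As $\sum\epsilon_n<\infty$, the $F_n$ are bounded, and both claims follow.
\end{proof}

In particular $|g_{A,n}|\le\Gamma\epsilon_n$ everywhere. So $f_{A,n}$ converges, uniformly in $A$ and $x$, to a bounded density $f_A$ of $A_*\mu$, and we always use this version. Moreover,
\begin{equation}\label{eq:basic}
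\#\cE_n(A,x)\le\Gamma\lambda^n,\qquad\|f_A\|_\infty\ge(4d)^{-m}Z.
\end{equation}

\begin{cor}\label{cor:der}
Almost surely the following holds for every compact convex $\cK\subset\cA$ and every $\ell\ge1$ such that $r>\ell$ on $\cK$. For $A,A'\in\cK$ and $n\ge0$, the partial derivatives of $g_{A,n}$ of order $j\le\ell$ are bounded by $\Gamma k^{nj}\epsilon_n$, and
\[
\|g_{A,n}-g_{A',n}\|_\infty\le\Gamma k^n\epsilon_n|A-A'|.
\]
Here $\Gamma$ depends on $\cK$, and it is deterministic for $n=0$. Consequently $(A,x)\mapsto f_A(x)$ is H\"older continuous on $\cK\times\R^m$.
\end{cor}

\begin{proof}
If $\#I\le\ell$, the columns of $A$ outside $I$ span $\R^m$. Otherwise a nonzero vector of the row space would be supported in $I$. By compactness, we can choose $J$ disjoint from $I$ with $|\det A_J|\ge\kappa$.

Let $\nabla_a$ be the derivative along $a\in\R^m$. Then $\big(\prod_{i\in I}\nabla_{a_i}\big)g_{A,n}=A_*(\partial_I\nu_n)$, which Lemma \ref{lem:key} bounds by $\Gamma k^{n\#I}\epsilon_n$. By Cramer's rule, each $\partial/\partial x_l$ is a combination, with bounded coefficients, of the $\nabla_{a_i}$ with $i\notin I$. By induction on $j$, each partial derivative of order $j\le\ell$ is a bounded combination of products $\prod_{i\in I}\nabla_{a_i}$ with $\#I=j$. This proves the first claim.

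For a test function $\varphi$, integration by parts gives
\[
\frac{\partial}{\partial M_{ij}}\int\varphi(Ay)\,d\nu_n(y)=-\int\varphi(Ay)\,w_j\,d\Big(\frac{\partial\nu_n}{\partial v_i}\Big)(y).
\]
On the unit cube $w_j=\int_0^11_{\{w_j>t\}}\,dt$. So Lemma \ref{lem:key}, with $I=\{i\}$ and $S=\{w_j>t\}$, bounds the right side by $\Gamma k^n\epsilon_n\|\varphi\|_1$. Integrating along the segment from $A$ to $A'$ proves the second claim. Finally, moving $(A,x)$ by $\delta$ changes $f_A(x)$ by at most $\Gamma\sum_n\epsilon_n\min\{1,k^n\delta\}$.
\end{proof}

For the exact constants we need Bernstein's inequality and Kolmogorov's converse exponential inequality \cite[Lemma 8.1]{LT}. We use them in the following form, where
\[
\tau_u=\sqrt{2uN\log k}.
\]

\begin{lem}\label{lem:md}
Fix $u>0$. Let $Y$ be a finite sum of independent centred random variables, each bounded in absolute value by $\sqrt W/N$, where $W>0$. If $\Var Y\le W$, then
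\[
\PP(|Y|>\tau_u\sqrt W)\le k^{-uN+o(N)}.
\]
If $\Var Y=W$, then $\PP(Y>\tau_u\sqrt W)\ge k^{-uN+o(N)}$. The terms $o(N)$ depend only on $N$, $u$ and $k$.
\end{lem}

\section{Horizontal and vertical projections}\label{sec:axes}

We prove Theorem \ref{thm:plane} iii); the argument is a simple model for Section \ref{sec:levy}. By symmetry take $d=2$ and $A=(1,0)$, and drop the subscript $A$. Then $\lambda^nf_n(x)$ is the number of squares of $\cE_n$ in the column above $x$.

Let $L=\lfloor\sqrt N\rfloor$ and $\rho(x,x')=k^{-N-1}$. Since $\sum_{j>N+L}\epsilon_j=o(\lambda^{-N/2})$, we have, uniformly in the pair,
\[
f(x)-f(x')=Y+o(\lambda^{-N/2}),\qquad Y=f_{N+L}(x)-f_{N+L}(x').
\]
Given $\cF_N$, the variable $Y$ is a sum of $\lambda^Nf_N(x)$ independent copies of $\lambda^{-N}(\zeta-\zeta')$. Here $\zeta,\zeta'$ are independent, and $\lambda^L\zeta$, $\lambda^L\zeta'$ are distributed as the $L$-th generation of a branching process with offspring law $\mathrm{Bin}(k,p)$. Thus $0\le\zeta\le p^{-L}$, and the conditional variance of $Y$ is
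\[
W=\frac{2(1-p)}{\lambda-1}(1-\lambda^{-L})\,\lambda^{-N}f_N(x).
\]

As the pair varies, there are at most $k^{N+2L}$ different variables $Y$. If $u>1$, Lemma \ref{lem:md} and the Borel--Cantelli lemma show that, for large $N$, all of them satisfy $|Y|\le\tau_u\max\{W,\lambda^{-N}/N\}^{1/2}$.

Now let $u<1$. Choose an interval of level $L$ on which $f_L$ is maximal. On it $f_N=\|f\|_\infty+o(1)$. Choose one pair in each of its $k^{N-L}$ subintervals of level $N$. The corresponding variables $Y$ are independent given $\cF_N$. If $E\ne\emptyset$, they all have $W\ge\lambda^{-N}/N$ for large $N$. On this $\cF_N$-measurable event, the conditional probability that none of them exceeds $\tau_u\sqrt W$ is at most $\exp(-k^{(1-u)N+o(N)})$, which is summable.

Letting $u\to1$ from both sides gives
\[
\sup_{\rho(x,x')=k^{-N-1}}|f(x)-f(x')|^2\sim\frac{4(1-p)}{\lambda-1}\lambda^{-N}\|f\|_\infty N\log k.
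\]
For $h=k^{-N-1}$ we have $\lambda^{-N}=\lambda h^{2\beta}$, and the claim follows.

\section{General case: the H\"older exponent}\label{sec:exp}

The positive assertions of Theorem \ref{thm:exp} follow from Section \ref{sec:disc}. If $r-1<\beta$, the derivatives of order $r-1$ of the $g_{A,n}$ are summable in $L^\infty$. If $r-1\ge\beta$ and $\gamma<\beta$, interpolation between the bounds of Corollary \ref{cor:der} gives $\|g_{A,n}\|_{C^\gamma}\le\Gamma k^{n\gamma}\epsilon_n$, which is summable. The next two propositions complete the proof of the theorem.

Both use self-similarity. Let $f_A^Q$ be defined like $f_A$, but from the labels of the descendants of $Q$. By \eqref{eq:fn},
\begin{equation}\label{eq:ss}
f_A(x)=\lambda^{-N}\sum_{Q\in\cE_N}f_A^Q(k^Nx-Az_Q),
\end{equation}
and the $f_A^Q$ of level $N$ are independent copies of $f_A$, independent of $\cF_N$.

\begin{prop}\label{prop:point}
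Almost surely, for all $A\in\cA$ with $r(A)\ge2$ and all $x$ with $f_A(x)>0$, the pointwise exponent of $f_A$ at $x$ is at most $\beta$.
\end{prop}

\begin{proof}
We adapt the proof of nowhere differentiability of Brownian motion from \cite{DEK}. Fix a closed cube $\cK\subset\cA$ on which $r\ge2$, and numbers $\eta>0$ and $\gamma\in(\beta,2\beta)$. Countably many choices will suffice. Call $(A,x)$ \emph{good} at level $N$ if $f_{A,N}(x)\ge\eta$ and $\#\cE_N(A,x)\le\lambda^N/\eta$. We claim that for a good pair and large $N$,
\begin{equation}\label{eq:anti}
\sup_t\PP\big(|f_A(x)-t|\le k^{-\gamma N}\,\big|\,\cF_N\big)\le Ck^{-(\gamma-\beta)N}.
\end{equation}

The martingale $f_{A,n}(y)$ has increments of variance at most $C\lambda^{-n}$. So $f_A(y)$ has mean $B_A(y)$ and bounded second moment. It also vanishes with probability at least $(1-p)^{k^d}$. If $B_A(y)\ge\eta^2/2$, the Paley--Zygmund inequality gives $\PP(f_A(y)\ge\eta^2/4)\ge\kappa$. Then no interval of length $\eta^2/8$ has probability above $1-\kappa$ under the law of $f_A(y)$. For a good pair, at least $\eta\lambda^N/2$ terms of \eqref{eq:ss} have $B_A(k^Nx-Az_Q)\ge\eta^2/2$.

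The Kolmogorov--Rogozin inequality \cite[Chapter III]{P} says the following. If each of $T$ independent variables gives probability at most $1-\kappa$ to every interval of length $\ell$, then their sum gives probability at most $C\ell'/(\ell\sqrt{\kappa T})$ to every interval of length $\ell'\ge\ell$. Taking $\ell'=2\lambda^Nk^{-\gamma N}$ proves \eqref{eq:anti}.

Let $h=(5dk^{-N},0,\dots,0)$ and $x_i=x+i(q+1)h$ for $1\le i\le T$. The values $f_A(x+jh)$, $j\in\Z$, involve disjoint sets of cubes in \eqref{eq:ss}, so they are independent given $\cF_N$. If all $(A,x_i)$ are good, it follows that
\[
\PP\Big(\max_{i\le T}|\Delta_h^qf_A(x_i)|\le k^{-\gamma N}\,\Big|\,\cF_N\Big)\le C^Tk^{-T(\gamma-\beta)N}.
\]
By the joint H\"older continuity, for a large constant $C_1$ a move of $(A,x)$ by $k^{-C_1N}$ changes $f_A(x)$ by $o(k^{-\gamma N})$. Choose $T$ with $T(\gamma-\beta)>C_1(D+m)$, and apply the Borel--Cantelli lemma to $k^{-C_1N}$-nets of $\cK\times[-2d,2d]^m$.

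Suppose $f_A(x)>\eta$, where $\eta$ is so small that $\Gamma\le1/\eta$ in \eqref{eq:basic}. For large $N$, all pairs within $O(k^{-N})$ of $(A,x)$ in $\cK\times\R^m$ are good. Comparing with the nearest net point gives $\max_i|\Delta_h^qf_A(x_i)|\ge k^{-\gamma N}/2$ for all large $N$. If the pointwise exponent at $x$ exceeded $\beta$, then $f_A$ would be within $O(|x'-x|^{\gamma'})$ of a polynomial of degree less than $q$, for some $\gamma'\in(\beta,q)$. These differences would then be $O(k^{-\gamma'N})$, a contradiction when $\gamma<\gamma'$.
\end{proof}

\begin{prop}\label{prop:jump}
Almost surely on $\{E\ne\emptyset\}$, for all $A$ with $r=r(A)<\beta+1$, no version of $f_A$ is of class $C^{r-1}$.
\end{prop}

\begin{proof}
Let $b$ be a vector of the row space whose support $I$ has $r$ elements. The density $f_b$ is a one-dimensional marginal of the compactly supported function $f_A$, so it is $C^{r-1}$ if $f_A$ is. Also $r(b)=r$ and $(s-1)/2\ge\beta>r-1$. We may therefore assume $m=1$ and $A=b$. By reflection symmetry, we may assume $b_i>0$ for $i\in I$.

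The projection of $\partial_I\mu_n$ to $\R^I$ is a finite sum $\sum_{y\in\Q^I}c_n(y)\delta_y$, and
\[
\Big(\prod_{i\in I}b_i\Big)f_{b,n}^{(r)}=\sum_yc_n(y)\delta_{b\cdot y}.
\]
So the $f_{b,n}^{(r-1)}$ are step functions, and we know that they converge to $f_b^{(r-1)}$ in $L^\infty$. For $y_0\in\Q^I$, the jump of the limit at $b\cdot y_0$ is therefore a nonzero multiple of
\[
\Theta(y_0)=\lim_{n\to\infty}\sum_{y\in y_0+H}c_n(y),\qquad H=\{y\in\Q^I:b\cdot y=0\}.
\]
This depends on $b$ only through $(I,H)$, and there are countably many such pairs. Thus it suffices to show, for a fixed $b$, that the event $\Omega$ that all $\Theta(y_0)$ vanish has probability zero on $\{E\ne\emptyset\}$.

Only $y=0$ contributes to $\Theta(0)$, and $(pk^{d-r})^nc_n(0)$ counts the cubes of $\cE_n$ that meet the face $\{y_i=0,\ i\in I\}$. This is a branching process with bounded offspring and mean $pk^{d-r}=k^{s-r}$. The mean exceeds $1$ because $s>2r-1$. Hence $\Theta(0)$ has expectation $1$ and vanishes with positive probability. All atoms of its law thus have mass at most $1-\kappa$.

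If $\cE_n\neq\emptyset$, choose $Q_0\in\cE_n$ and let $y_0$ consist of the $I$-coordinates of $k^{-n}z_{Q_0}$. Given $\cF_n$, the variable $\Theta(y_0)$ is a sum of independent contributions from the cubes of $\cE_n$. That of $Q_0$ is a positive multiple of a copy of $\Theta(0)$. So $\PP(\Omega\mid\cF_n)\le1-\kappa$ for all $n$ on $\{E\ne\emptyset\}$. Since $\PP(\Omega\mid\cF_n)\to1_\Omega$ almost surely, we are done.
\end{proof}

We can now also estimate the H\"older constant in Theorem \ref{thm:plane} i). It is enough to take $A=(1,t)$ with $0<|t|\le1$, and to compare the constant with $|t|^{-\gamma}$. Lemma \ref{lem:key} with $I=\{1\}$ and $J=\{2\}$ gives
\[
|\Delta_hf_A|\le\Gamma\sum_n\epsilon_n\min\{1,k^n|h/t|\}\le\Gamma|h/t|^\gamma.
\]
Conversely, by the last proof $f_{(1,0)}$ has a nonzero jump at some point $x_0$. For fixed $n$ and small $|t|$, formula \eqref{eq:fn} shows that $f_{A,n}(x_0\pm2|t|)$ are the one-sided limits of $f_{(1,0),n}$ at $x_0$. By uniform convergence, $f_A(x_0+2|t|)-f_A(x_0-2|t|)$ tends to that jump as $t\to0$. This gives the lower bound for small $|t|$. For other $t$ it follows from \eqref{eq:basic}, since $f_A$ vanishes outside $[-4,4]$.

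\section{General case: the modulus of continuity}\label{sec:levy}

The set $\mathcal G$ is covered by the interiors of countably many closed cubes $\cK\subset\cA$ on which $r>\beta+1$, that is, $r>q$. We fix one such cube, prove Theorem \ref{thm:levy} for $A\in\cK$, and work on $\{E\ne\emptyset\}$. For large $N$ put
\[
L=\lfloor\sqrt N\rfloor,\quad n=N-L,\quad \delta_N=k^{-N-N^{2/3}},\quad H_N=\{h:k^{-N-1}\le|h|\le k^{-N}\}.
\]
For $h\in H_N$ we keep only the levels close to $N$, and define
\[
Y(A,x,h)=\sum_{j=n+1}^{N+L}\Delta_h^qg_{A,j}(x),\qquad W(A,x,h)=\Var\big(Y(A,x,h)\mid\cF_n\big).
\]
Given $\cF_n$, the variable $Y$ is a sum of independent centred contributions $Y_Q$ from the cubes $Q\in\cE_n(A,x)$, and $|Y_Q|\le C\lambda^{-n}p^{-2L}=\lambda^{-N+o(N)}$. So Lemma \ref{lem:md} applies with any variance bound that is at least $\lambda^{-N}/N$.

Write
\[
\phi_j=(\Delta^q_{k^jh}B_A)^2,\qquad T_j=k^{j-n},\qquad\Sigma_T\phi(y)=T^{m-d}\sum_{z\in\{0,\dots,T-1\}^d}\phi(y-Az).
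\]
A level $j$ subcube of $Q$ belongs to $\cC_j$ with conditional probability $p^{j-n-1}$, and the terms coming from different subcubes are orthogonal. Hence
\begin{equation}\label{eq:var}
\Var(Y_Q\mid\cF_n)=(1-p)\lambda^{-n}\sum_{j=n+1}^{N+L}\lambda^{-j}\,\Sigma_{T_j}\phi_j\big(k^jx-T_jAz_Q\big).
\end{equation}
By Corollary \ref{cor:der}, $\phi_j\le C\min\{1,k^{2q(j-N)}\}$. Also $\phi_j$ is supported in $q+1$ balls of radius $2d$. So once the last $d-m$ coordinates of $z$ are fixed, only boundedly many terms of $\Sigma_T\phi_j$ are nonzero. As $q>\beta$, we obtain for all $j\in\Z$ and $T\ge1$
\begin{equation}\label{eq:tail}
\lambda^{-j}\Sigma_T\phi_j,\ \ \lambda^{-j}\langle\phi_j\rangle_A\ \le\ C\lambda^{-N}k^{-\kappa|j-N|}.
\end{equation}
In particular, $\Var(Y_Q\mid\cF_n)\le C\lambda^{-n-N}$.

Fix $j_0$ with $k^{j_0-1}>4d$. For $j=N+j_0$, the translates of $B_A$ in $\Delta^q_{k^jh}B_A$ have disjoint supports, so $\phi_j\ge B_A^2$. The mean of $\langle\phi_j\rangle_A$ is then at least $\int B_A^2\ge\kappa$. Together with \eqref{eq:tail}, this shows that $\sigma_A(h)^2$ is comparable to $\lambda^{-N}$, and hence to $|h|^{2\beta}$.

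\begin{lem}\label{lem:unif}
Almost surely, uniformly in $A,A'\in\cK$, $x,x'\in\R^m$ and $h\in H_N$, the following hold as $N\to\infty$.
\begin{itemize}
\item[i)] $\Delta_h^qf_A(x)=Y(A,x,h)+o(\lambda^{-N/2})$.
\item[ii)] Moving $(A,x,h)$ by at most $\delta_N$ within $\cK\times\R^m\times H_N$ changes $Y$ by $o(\lambda^{-N/2})$ and $W$ by $o(\lambda^{-N})$.
\item[iii)] $W(A,x,h)\ge\lambda^{-N}f_{A,n}(x)^2/\Gamma$.
\item[iv)] If $\max\{|A-A'|,|x-x'|\}\ge k^{L-n}$, then $\cE_n(A,x)$ and $\cE_n(A',x')$ have at most $N^{-2}\lambda^n$ cubes in common.
\end{itemize}
\end{lem}

\begin{proof}
i) By Corollary \ref{cor:der}, the error is at most
\[
\Gamma\sum_{j\le n}k^{q(j-N)}\epsilon_j+\Gamma\sum_{j>N+L}\epsilon_j\le\Gamma\sqrt N\,k^{-\kappa L}\lambda^{-N/2}.
\]

ii) By the same corollary, $Y$ changes by at most $\Gamma\sum_{j=n+1}^{N+L}k^j\epsilon_j\delta_N$. The function $B_A(y)$ is Lipschitz in $(A,y)$, so each value of $\phi_j$ in \eqref{eq:var} changes by at most $Ck^j\delta_N$. By \eqref{eq:basic}, $W$ changes by at most $\Gamma\sum_{j=n+1}^{N+L}\lambda^{-j}k^j\delta_N$. Both bounds suffice, because $k^{N+O(L)}\delta_N\to0$.

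iii) Subdividing the unit cube gives $\Sigma_TB_A(y)=B_A(y/T)$. This sum has at most $CT^{d-m}$ nonzero terms, so $\Sigma_T(B_A^2)(y)\ge\kappa B_A(y/T)^2$ by the Cauchy--Schwarz inequality. Keeping only the term $j=N+j_0$ in \eqref{eq:var}, we get
\[
W\ge\kappa\lambda^{-N-n}\sum_{Q\in\cE_n(A,x)}B_A(k^nx-Az_Q)^2.
\]
Apply the Cauchy--Schwarz inequality again, with \eqref{eq:fn} and \eqref{eq:basic}.

iv) Every point $(v,w)$ of a common cube satisfies
\[
|(M-M')w-(x-x')|\le12dk^{-n}.
\]
If a common cube exists, the hypothesis therefore forces $|M-M'|\ge k^{L-n}/(2d)$. A row of $M-M'$ containing its largest entry then confines all common cubes to a slab $S$ of width at most $Ck^{-L}$, defined by a condition on $w$ alone. For $l=\lfloor N^{1/4}\rfloor$ we have $\|A_*(1_S\mu_l)\|_\infty\le Cp^{-l}k^{-L}$. So Lemma \ref{lem:key} gives
\[
\|A_*(1_S\mu_n)\|_\infty\le Cp^{-l}k^{-L}+\Gamma\sum_{j>l}\epsilon_j=o(N^{-2}).
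\]
Now use \eqref{eq:count}.
\end{proof}

The arithmetic of $A$ enters only in the next lemma. Its error term is not claimed to be uniform in $A$.

\begin{lem}\label{lem:equi}
Almost surely, for every $A\in\cK$,
\[
\max_UW(A,\cdot,h)=f_A(x)\,\sigma_A(h)^2+o(\lambda^{-N}),
\]
uniformly in $h\in H_N$, in the closed axis-parallel cubes $U\subset\R^m$ of side $k^{-n}$, and in $x\in U$.
\end{lem}

\begin{proof}
Fix $A$, and let $\phi$ range over a bounded equicontinuous family of functions supported in a fixed ball. We first show that
\begin{equation}\label{eq:equi}
\Sigma_T\phi(y)-B_A(y/T)\langle\phi\rangle_A(y)\to0\quad\text{as }T\to\infty,
\end{equation}
uniformly in $y$ and $\phi$.

Let $\tilde\phi$ be the $\Z^m$-periodization of $\phi$. Translation by $M\Z^{d-m}$ is uniquely ergodic on the compact group $\Lambda_A/\Z^m$. So the average of $\tilde\phi(y-Mw)$ over a block of $T_0^{d-m}$ consecutive lattice points $w$ tends to $\langle\phi\rangle_A(y)$ as $T_0\to\infty$. The convergence is uniform in $y$, $\phi$ and the position of the block.

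Fix $T_0$, write $z=(v,w)$, and split $\{0,\dots,T-1\}^{d-m}$ into such blocks. No row of $M$ vanishes, so only $O(T^{d-m-1})$ points $w$ have $y-Mw$ within a bounded distance of the boundary of $[0,T]^m$. Discard the blocks containing such points, and the incomplete blocks. On each remaining block, $\sum_v\phi(y-v-Mw)$ is identically $\tilde\phi(y-Mw)$ or identically $0$, according as $y-Mw$ lies inside or outside $[0,T]^m$. The blocks of the first kind contain $B_A(y/T)T^{d-m}+O(T^{d-m-1})$ points. Letting $T\to\infty$ and then $T_0\to\infty$ proves \eqref{eq:equi}.

For fixed $L_0$, we apply \eqref{eq:equi} to the terms of \eqref{eq:var} with $|j-N|\le L_0$. Since $T_jAz_Q\in\Lambda_A$, it gives
\[
\Sigma_{T_j}\phi_j(k^jx-T_jAz_Q)=B_A(k^nx-Az_Q)\langle\phi_j\rangle_A(k^jx)+o(1).
\]
Sum over $Q$ using \eqref{eq:fn} and \eqref{eq:basic}, bound the other terms by \eqref{eq:tail}, and let $L_0\to\infty$. The result is
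\[
W(A,x,h)=f_A(x)\,\sigma_A(x,h)^2+o(\lambda^{-N}).
\]
In \eqref{eq:sigma}, the terms with $j\ge n$ are $k^{-n}\Z^m$-periodic in $x$, and the others add up to $o(\lambda^{-N})$. So the supremum of $\sigma_A(\cdot,h)^2$ over $U$ is $\sigma_A(h)^2+o(\lambda^{-N})$. The lemma follows from the uniform continuity of $f_A$.
\end{proof}

Choose deterministic $\delta_N$-dense sets $\cK_N\subset\cK$, $X_N\subset[-3d,3d]^m$ and $H_N'\subset H_N$, of cardinalities $k^{DN+o(N)}$, $k^{mN+o(N)}$ and $k^{o(N)}$ respectively. Put
\[
F(c)=\{A\in\cK:\limsup_{h\to0}R_A(h)\ge c\},\qquad c_*=\sqrt{d-m+1},
\]
and note that $mc_*^2=D+m$.

\begin{prop}\label{prop:upper}
Almost surely, $F(c)=\emptyset$ for $c>c_*$, $\dim_HF(c)\le D+m-mc^2$ for $1\le c\le c_*$, and $\liminf R_A\le1$ for all $A\in\cK$. For each fixed $A\in\cK$, almost surely $\limsup R_A\le1$.
\end{prop}

\begin{proof}
Fix a rational $u>m$. Say that $A\in\cK$ is \emph{fast} at level $N$ if
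\[
|Y(A,x,h)|>\tau_u\max\{W(A,x,h),\lambda^{-N}/N\}^{1/2}
\]
for some $x\in X_N$ and $h\in H_N'$. This event is $\cF_{N+L}$-measurable, and by Lemma \ref{lem:md},
\begin{equation}\label{eq:fast}
\PP(A\text{ is fast at level }N\mid\cF_{N-L})\le k^{-(u-m)N+o(N)}.
\end{equation}
Lemma \ref{lem:equi} gives $\sup_xW(A,x,h)\le(1+o(1))\|f_A\|_\infty\sigma_A(h)^2$. With Lemma \ref{lem:unif} i) and ii), this has the following consequence. If $mc^2>u$, $N$ is large depending on $A$ and $c$, and $R_A(h)\ge c$ for some $h\in H_N$, then every $A'\in\cK$ with $|A'-A|\le\delta_N$ is fast at level $N$.

By \eqref{eq:fast}, a fixed $A$ is fast at only finitely many levels. Letting $u\downarrow m$ proves the last assertion.

Next, if $mc^2>u$, each point of $F(c)$ is, for infinitely many $N$, within $\delta_N$ of a point of $\cK_N$ that is fast at level $N$. Let $\mathcal N_N$ be the number of such fast points. For $t\ge0$ with $t>D+m-u$, the series $\sum_N\mathcal N_N\delta_N^t$ has finite expectation. Hence $\dim_HF(c)\le t$, and $F(c)=\emptyset$ if we can take $t=0$. Letting $u\uparrow mc^2$ proves the assertions on $F(c)$ for $c>1$; the case $c=1$ is trivial.

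Finally, choose $T$ with $T(u-m)>D$, and put $N_i=N+4iL$ for $1\le i\le T$. For large $N$, the windows of levels $(N_i-\lfloor\sqrt{N_i}\rfloor,N_i+\lfloor\sqrt{N_i}\rfloor]$ are disjoint. So we may apply \eqref{eq:fast} successively. The probability that some point of $\cK_{N_T}$ is fast at all the levels $N_1,\dots,N_T$ is at most $k^{DN-T(u-m)N+o(N)}$, which is summable. But if $\liminf R_A>\sqrt{u/m}$ for some $A$, the point of $\cK_{N_T}$ nearest to $A$ has this property for all large $N$. Let $u\downarrow m$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $0<a\le1$ and $0<u<m+(1-a)D$. Almost surely, for all large $N$ and all $A_0\in\cK_N$, $h\in H_N'$, there are $A\in\cK$, a cube $U$ of side $k^{-n}$ and a point $x\in U$ such that $|A-A_0|\le k^{-aN}$ and
\[
f_A(x)=\|f_A\|_\infty-o(1),\qquad Y(A,x,h)>\tau_u\max_UW(A,\cdot,h)^{1/2}.
\]
The term $o(1)$ is uniform, and if $a=1$ we can take $A=A_0$.
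\end{prop}

\begin{proof}
Choose $a'\in(0,a)$ with $u<(1-a')m+(1-a)D$. Fix $A_0$ and $h$, and condition on $\cF_n$. Let $x_0$ be a maximum point of $f_{A_0,n}$. Within distance $k^{-a'N}$ of $x_0$, choose
\[
T'=k^{(a-a')mN+o(N)}
\]
points $x_i$ at mutual distances at least $k^{-aN+2L}$.

Put $\ell=k^{2L-n}$. The $i$-th \emph{cluster} consists of the pairs $\alpha=(A,U)$ of the following kind. The matrix $A$ lies in $\cK\cap(A_0+\ell\Z^D)$ and within $k^{-aN}$ of $A_0$. The cube $U$ has side $k^{-n}$, and its centre lies in $x_i+\ell\Z^m$ and within $k^{-aN}$ of $x_i$. Each cluster has
\[
T=k^{(1-a)(D+m)N+o(N)}
\]
elements. If $a=1$, it has just one, and $A=A_0$. Let $x_\alpha$ maximize $W(A,\cdot,h)$ on $U$, and let $Y_\alpha,W_\alpha$ be the values of $Y,W$ at $(A,x_\alpha,h)$.

If $\alpha$ is in the $i$-th cluster, $A_0$ maps the cubes of $\cE_n(A,x_\alpha)$ to within $Ck^{-aN+L}$ of $x_i$. So different clusters use disjoint sets of cubes and are conditionally independent.

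By the joint continuity of $f_A(x)$, we have $f_A(x_\alpha)=\|f_A\|_\infty-o(1)$ uniformly. Let $\Omega\in\cF_n$ be the event that all $W_\alpha\ge\lambda^{-N}/N$ and that the conclusion of Lemma \ref{lem:unif} iv) holds. By \eqref{eq:basic} and Lemma \ref{lem:unif} iii) and iv), almost surely $\Omega$ occurs for all $A_0$ and $h$ once $N$ is large.

On $\Omega$, two distinct elements $\alpha,\alpha'$ of a cluster share at most $N^{-2}\lambda^n$ cubes. Each of these contributes at most $C\lambda^{-n-N}$ to the covariance of $Y_\alpha$ and $Y_{\alpha'}$, so their correlation is at most $C/N$. Let $G_\alpha=\{Y_\alpha>\tau_u\sqrt{W_\alpha}\}$. Apply Lemma \ref{lem:md} to $Y_\alpha$, and to $Y_\alpha/\sqrt{W_\alpha}+Y_{\alpha'}/\sqrt{W_{\alpha'}}$, whose variance is at most $2+C/N$. We obtain
\[
\PP(G_\alpha\mid\cF_n)=k^{-uN+o(N)},\qquad\PP(G_\alpha\cap G_{\alpha'}\mid\cF_n)\le k^{-2uN+o(N)}.
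\]
By the second moment inequality, a given cluster contains an $\alpha$ for which $G_\alpha$ occurs with conditional probability at least $k^{-o(N)}\min\{1,Tk^{-uN}\}$. Since $TT'=k^{((1-a')m+(1-a)D)N+o(N)}$, the conditional probability that all clusters fail is at most
\[
\exp\big(-k^{-o(N)}\min\{T',TT'k^{-uN}\}\big)\le\exp(-k^{\kappa N}).
\]
This is still summable after a union bound over $A_0$ and $h$.
\end{proof}

We now complete the proof of Theorem \ref{thm:levy}, applying Proposition \ref{prop:lower} for all rational $a$ and $u$. Let $A^*\in\cK$. Suppose that, for infinitely many $N$, the matrix $A^*$ and a vector $h^*\in H_N$ are within $\delta_N$ of a matrix $A$ and a vector $h$ as in the proposition. By Lemma \ref{lem:unif} ii), and Lemma \ref{lem:equi} applied to the fixed matrix $A^*$,
\[
\max_UW(A,\cdot,h)=\|f_{A^*}\|_\infty\sigma_{A^*}(h^*)^2+o(\lambda^{-N}).
\]
Then Lemma \ref{lem:unif} i) and ii) give, along these $N$,
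\begin{equation}\label{eq:low}
R_{A^*}(h^*)\ge\sqrt{u/m}-o(1).
\end{equation}

First take $a=1$. Then \eqref{eq:low} applies to every $A^*$ and to every sufficiently small $h^*$. Letting $u\uparrow m$ gives $\liminf R_{A^*}\ge1$ on all of $\cK$. With Proposition \ref{prop:upper}, this proves everything except the lower bound on $\dim_HF(c)$ and residuality.

Let $1\le c<c_*$, and take $a>0$ with $aD<D+m-mc^2$. Choose $u$ with $mc^2\le u<m+(1-a)D$. For each large $N$, consider the open balls of radius $\delta_N$ about the matrices $A$ supplied by Proposition \ref{prop:lower}. Their centres are $2k^{-aN}$-dense in $\cK$. Let $F'$ be the set of points of $\cK$ that belong to such a ball for infinitely many $N$. It is a dense $G_\delta$ subset of $\cK$, and $F'\subset F(c)$ by \eqref{eq:low}. So $F(c)$ is residual, and so is $F(c_*)=\bigcap_{c<c_*}F(c)$, the intersection being over rational $c$.

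For the dimension we use the mass transference principle \cite{BV}. It states that if $r_i\to0$, $0<t<D$, and almost every point of a cube in $\R^D$ lies in infinitely many of the balls $B(A_i,r_i^{t/D})$, then the points of the cube lying in infinitely many of the balls $B(A_i,r_i)$ form a set of Hausdorff dimension at least $t$. For $t<aD$ and large $N$ we have $\delta_N^{t/D}>2k^{-aN}$, so the enlarged balls cover $\cK$. Hence $\dim_HF(c)\ge aD$. Letting $aD\uparrow D+m-mc^2$ finishes the proof of Theorem \ref{thm:levy}.

In the plane, $\mathcal G$ is the set of non-axial directions. The modulus of continuity there has order $h^\beta\sqrt{\log(1/h)}$, so $f_\theta$ is not $\beta$-H\"older. This was the last remaining assertion of Theorem \ref{thm:plane}.

\end{document}
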